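\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}{Assumption}
\renewcommand{\theassume}{\Alph{assume}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\Z{\mathcal Z}
\def\Ev{\mathcal E}
\def\eps{\varepsilon}
\def\la{\mathsf{la}}
\def\sm{\mathsf{sm}}
\def\one{\mathbf 1}
\def\dto{\xrightarrow{(d)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Fluctuations of the $\ell_r$-Grothendieck problem and $r\to p$ norms\\ of Gaussian and Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric $n\times n$ random matrix $A_n$ with independent, symmetrically distributed entries, we study
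\[
M_r(A_n)=\max_{\|x\|_r\le1}x^\top A_nx\qquad\text{and}\qquad \|A_n\|_{r\to p}=\max_{\|x\|_r\le1}\|A_nx\|_p .
\]
Finding the fluctuations of $M_r(A_n)$ for Gaussian entries and $r\ne2$ is an open problem of Chen and Sen and of Ramanan and Xie. We solve it for all $1<r<2$, and we solve the corresponding problem for the $r\to p$ norms outside the spin glass range $p\le2\le r$. The limit law is Gumbel. In contrast, the Tracy--Widom law persists for $M_r(A_n)$ when $|r-2|\le n^{-1/6-\eps}$.

The Gumbel law is universal, and we find the tail index at which it fails. Consider $M_r$ with $1<r<2$ and zero diagonal, or a non-spectral norm with $r\le2\le p$. Let $q=r^*$ or $q=\min\{p,r^*\}$, respectively, where $r^*=r/(r-1)$. For entries of tail index $\alpha$, the value has a Fr\'echet limit if $\alpha<2q$, a deterministic limit with Fr\'echet fluctuations if $2q<\alpha<4q$, and Gumbel fluctuations if $\alpha>4q$. When $\alpha>2q$, both problems can with high probability be solved to exponential accuracy in polynomial time. The proofs split each problem into $n$ concave programs and analyze these by a cavity argument.
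\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary: 60B20, 60G70; Secondary: 60F05, 15A60.

\section{Introduction}

\subsection{Motivation and Context}

Let $A$ be a real symmetric $n\times n$ matrix and let $1\le r,p\le\infty$. This paper concerns two optimization problems:
\begin{enumerate}
\item the $\ell_r$-Grothendieck problem,
\begin{equation}\label{opt1}
M_r(A):=\max_{\|x\|_r\le1}x^\top Ax;\tag*{\textsf{OPT}\,1}
\end{equation}
\item the $r\to p$ operator norm,
\begin{equation}\label{opt2}
\|A\|_{r\to p}:=\max_{\|x\|_r\le1}\|Ax\|_p.\tag*{\textsf{OPT}\,2}
\end{equation}
\end{enumerate}
For $r=p=2$ these are eigenvalue problems. For other exponents they have no spectral description. For example, $M_\infty$ of a Gaussian matrix with zero diagonal is the ground state energy of the Sherrington--Kirkpatrick model. The $2\to4$ norm, which is tied to small-set expansion, is NP-hard to compute \cite{Barak}.

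The spectral case is well understood. If a Wigner matrix has entries of tail index $\alpha$, its largest eigenvalue has a Fr\'echet limit for $\alpha<4$ \cite{Sosh,ABP} and a Tracy--Widom limit for $\alpha>4$ \cite{TW,LY}. Ramanan and Xie \cite{RX} asked what happens for other exponents, and whether the problems stay hard on random input. We take up their question in the following form.

\medskip\noindent\textbf{Q.} What are the limit laws of $M_r(A)$ and $\|A\|_{r\to p}$ for a Gaussian matrix? How do they change as the tails of the entries become heavier? Can the optimum of a typical matrix be found efficiently?

\subsection{Discussion of Related Prior Work}

The order of magnitude of $\|A\|_{r\to p}$ is known in great generality. Lata{\l}a and Strzelecka determined it for i.i.d.\ entries with regular moments \cite{LS1}, and for Gaussian entries with arbitrary variances when $r\le2\le p$ \cite{LS2}. A recent preprint of Pellegrino and Teixeira \cite{PT} treats the remaining Gaussian cases, conjectured in \cite{APSS}. These estimates hold up to constant factors and do not give limit laws.

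For Gaussian entries, Chen and Sen \cite{CS} found the first-order limit of $M_r$ for every $r$. For $r>2$ it is given by a Parisi-type formula, which Sawhney and Sellke \cite{SS} showed to be universal. For $1<r<2$, Chen and Sen proved that a near-maximizer consists of one large coordinate and a flat part aligned with the corresponding row. They left open both the order and the law of the fluctuations.

Non-spectral limit laws are known in two settings. For nonnegative light-tailed entries and $p\le r$, the mean of the matrix dominates and the fluctuations are Gaussian \cite{DMR}. For entries of index $\alpha<2$, Ramanan and Xie \cite{RX} obtained Fr\'echet limits for $M_r$ with $r\le2$ and for $\|\cdot\|_{r\to p}$ with $r\le p$, and limits of stable type in part of the remaining range. There the few largest entries determine the answer. They too single out the centered Gaussian case as an open problem.

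\subsection{Summary of Results and Open Problems}

Let $q=r^*$ for \ref{opt1} and $q=\min\{p,r^*\}$ for \ref{opt2}. We leave aside the endpoints $r=1$ and $p=\infty$, where the operator norm is simply the largest norm of a row.
\begin{enumerate}
\item For Gaussian matrices, $M_r$ has Gumbel fluctuations for every $1<r<2$ (Theorems \ref{thm:goe} and \ref{thm:gro}). So does $\|\cdot\|_{r\to p}$ whenever $r<2$ or $p>2$ (Theorems \ref{thm:norm} and \ref{thm:norm2}).
\item For the Gaussian orthogonal ensemble, $M_r$ has Tracy--Widom fluctuations when $|r-2|\le n^{-1/6-\eps}$ (Theorem \ref{thm:tw}).
\item For $M_r$ with $1<r<2$ and zero diagonal, and for the non-spectral norms with $r\le2\le p$, there are three phases (Theorems \ref{thm:gro} and \ref{thm:norm}). Up to slowly varying factors, they are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
tail index & value & fluctuations & limit law\\
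\hline
$\alpha<2q$ & $n^{2/\alpha}$ & $n^{2/\alpha}$ & Fr\'echet, index $\alpha$\\
$2q<\alpha<4q$ & $n^{1/q}$ & $n^{2q/\alpha+1/q-1}$ & Fr\'echet, index $\alpha/q$\\
$\alpha>4q$, or light tails & $n^{1/q}$ & $n^{1/q-1/2}/\sqrt{\log n}$ & Gumbel\\
\hline
\end{tabular}
\end{center}
The part $\alpha<2$ of the first line is due to \cite{RX}. The middle phase has no spectral counterpart.
\item In the last two phases, the global optimum can with high probability be computed to $k$ bits in time polynomial in $n$ and $k$ (Theorem \ref{thm:alg}).
\end{enumerate}

To first order, the optimum is a multiple of the largest $\ell_q$-norm of a row. This approximation has relative error $n^{-c}$, with $c\to0$ as the exponents approach $2$. The fluctuations have relative size about $n^{-1/2}$, so the error cannot be neglected. We show instead that it is \emph{deterministic}, and the same for all rows, at the scale of the fluctuations. The key fact is that the problem becomes concave once the large coordinate is fixed, because the curvature of $|t|^r$ near zero dominates the random quadratic form. Concavity lets us compute the effect of deleting one row and column, and a martingale argument then gives the required concentration.

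We do not treat fixed $r>2$ for \ref{opt1}, or $p\le2\le r$ for \ref{opt2}. These are spin glass problems, and the first includes the Sherrington--Kirkpatrick ground state. We expect the exponent $1/6$ in item 2 to be sharp, but do not prove this. It also remains to find the limit laws at the critical values of $\alpha$, and the optimal moment condition in Theorem \ref{thm:norm2}.

\subsection{Common Notation}

We write $[n]=\{1,\dots,n\}$, $r^*$ for the H\"older conjugate of $r$, and $e_i$ for the coordinate vectors. Let $\psi_q(t)=|t|^{q-1}\sgn t$, and let $\Psi_q$ apply $\psi_q$ to each coordinate. An event holds \emph{with high probability} (whp) if its probability tends to one. It holds \emph{with overwhelming probability} (wop) if its probability is $1-O(n^{-k})$ for every $k$. Constants $C$ and exponents $c$ are positive, do not depend on $n$, and may change from line to line. Inequalities are asserted for large $n$, so constant and logarithmic factors can be absorbed into $n^{-c}$.

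Let $\mathsf G$ and $\Phi_\alpha$ be Gumbel and Fr\'echet variables, so that $\P(\mathsf G\le x)=\exp(-e^{-x})$ and, for $x>0$, $\P(\Phi_\alpha\le x)=\exp(-x^{-\alpha})$. Put
\[
\Gamma_n(t):=t\sqrt{2\log n}-2\log n+\tfrac12\log(4\pi\log n).
\]
Then $\Gamma_n(\max_{i\le n}g_i)\dto\mathsf G$ for independent standard normal variables $g_i$.

\section{Main results}

\subsection{Assumption on the random matrix}

The following assumption is in force throughout.

\begin{assume}
The matrix $A_n=(a_{ij})$ is symmetric, with independent upper-triangular entries. The off-diagonal entries have the law of a symmetric random variable $a$ such that $|a|$ is not almost surely constant. The diagonal entries have the law of $\kappa a$, for a constant $\kappa\ge0$.
\end{assume}

The choice $\kappa=0$ is usual for spin glasses, and $\kappa=1$ is the choice in \cite{RX}. A standard normal $a$ with $\kappa=\sqrt2$ gives the Gaussian orthogonal ensemble (GOE). In that case $M_r(A_n)/\sqrt2$ has the law of the quantity studied in \cite{CS}. To treat the two problems together, put
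\[
(\M_n,q):=\begin{cases}\big(2^{2/r-1}M_r(A_n),\ r^*\big)&\text{for \ref{opt1}},\\ \big(\|A_n\|_{r\to p},\ \min\{p,r^*\}\big)&\text{for \ref{opt2}}.\end{cases}
\]
When $\E|a|^{2q}<\infty$, define
\[
\mu:=\E|a|^q,\qquad \lambda_n:=(n\mu)^{1/q},\qquad \tau_n:=q^{-1}\lambda_n^{1-q}\sqrt{n\Var|a|^q}.
\]
Thus $\tau_n$ is a constant multiple of $n^{1/q-1/2}$. We call $a$ \emph{heavy-tailed with index $\alpha>0$} if $x^\alpha\P(|a|>x)$ is slowly varying. In that case let
\[
b_n:=\inf\Big\{x:\P(|a|>x)\le\tfrac2{n(n+1)}\Big\}=n^{2/\alpha+o(1)},\qquad b_n':=\inf\Big\{x:\P(a>x)\le\tfrac1n\Big\}=n^{1/\alpha+o(1)}.
\]
Below, $m_n=(1+o(1))\lambda_n$ is the deterministic sequence provided by Theorem \ref{thm:red}.

\subsection{The \texorpdfstring{$\ell_r$}{l-r}-Grothendieck problem}

We begin with the GOE, where the centering is explicit. Let $\bar g\in\R^{n-1}$ be the vector of expected order statistics of $n-1$ independent standard normal variables, and set
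\begin{equation}\label{eq:mn}
\mathsf m_n:=\max\left\{\frac{2\sqrt{1+\|z\|_2^2}\,\langle\bar g,z\rangle}{(1+\|z\|_r^r)^{2/r}}:\ \|z\|_\infty\le n^{-1/2},\ \|z\|_r^r\le2\right\}.
\end{equation}

\begin{theorem}\label{thm:goe}
Fix $1<r<2$ and let $A_n$ be a GOE matrix. Then
\[
\Gamma_n\Big(2^{2/r-1/2}\big(M_r(A_n)-\mathsf m_n\big)\Big)\dto\mathsf G .
\]
One may replace $\mathsf m_n$ by its leading term $2^{1-2/r}\lambda_n$ if and only if $r<3/2$.
\end{theorem}

The fluctuations are therefore of order $(\log n)^{-1/2}$, and the proof shows that they come from the diagonal. The spectral behavior reappears when $r$ approaches $2$ quickly enough, from either side.

\begin{theorem}\label{thm:tw}
Let $A_n$ be a GOE matrix, and suppose that $|r_n-2|\le n^{-1/6-\eps}$ for some $\eps>0$. There are constants $t_n$ such that $n^{1/6}(M_{r_n}(A_n)-M_2(A_n)-t_n)\to0$ in probability. In particular, $n^{1/6}(M_{r_n}(A_n)-2\sqrt n-t_n)$ converges in distribution to the GOE Tracy--Widom law.
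\end{theorem}

We now turn to general entries. The first part of the next theorem includes Gaussian matrices with zero diagonal.

\begin{theorem}\label{thm:gro}
Consider \ref{opt1} with $1<r<2$. Let $\alpha_*=4q$ if $\kappa=0$, and $\alpha_*=2q+r$ if $\kappa>0$. If $\kappa=0$ and $\E|a|^{4q+\eps}<\infty$ for some $\eps>0$, then
\begin{equation}\label{lim:gumbel}
\Gamma_n\big((\M_n-m_n)/\tau_n\big)\dto\mathsf G .
\end{equation}
If $a$ is heavy-tailed with index $\alpha$, then
\begin{align}
b_n^{-1}\M_n&\dto\Phi_\alpha&&\text{for }\alpha<2q,\label{lim:f1}\\
q\lambda_n^{q-1}b_n^{-q}(\M_n-m_n)&\dto\Phi_{\alpha/q}&&\text{for }2q<\alpha<\alpha_*,\label{lim:f2}\\
2(\kappa b_n')^{-1}(\M_n-m_n)&\dto\Phi_\alpha&&\text{for }\alpha>\alpha_*\text{ and }\kappa>0.\label{lim:f3}
\end{align}
\end{theorem}

\subsection{The \texorpdfstring{$r\to p$}{r-to-p} operator norm}

For operator norms the diagonal does not affect the limit law, and $\kappa$ is arbitrary.

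\begin{theorem}\label{thm:norm}
Consider \ref{opt2} with $1<r\le2\le p<\infty$ and $(r,p)\ne(2,2)$. If $\E|a|^{4q+\eps}<\infty$ for some $\eps>0$, then \eqref{lim:gumbel} holds. If $a$ is heavy-tailed with index $\alpha$, then \eqref{lim:f1} and \eqref{lim:f2} hold with $\alpha_*=4q$.
\end{theorem}

\begin{theorem}\label{thm:norm2}
Consider \ref{opt2} with $1<r\le\infty$ and $1\le p<\infty$, where $r$ and $p$ are both smaller than $2$ or both larger than $2$. Suppose that $a$ is Gaussian, or that $r\le p$ and $a$ has finite moments of all orders. Then \eqref{lim:gumbel} holds.
\end{theorem}

\subsection{Reduction to rows, and computation}

The limit laws with a centering $m_n$ all follow from one approximation. It involves the linearized row norms
\[
R_i:=q^{-1}\lambda_n^{1-q}\big(S_i-(n-1)\mu\big),\qquad\text{where}\quad S_i:=\sum_{j\ne i}|a_{ij}|^q .
\]

\begin{theorem}\label{thm:red}
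Let the exponents be as in Theorem \ref{thm:gro} or Theorem \ref{thm:norm}. Fix $\alpha\in(2q,4q]$, suppose that $a$ has finite moments of all orders less than $\alpha$, and put $\theta_n:=n^{2q/\alpha}\lambda_n^{1-q}$. There are $c>0$ and constants $m_n=(1+o(1))\lambda_n$ such that, whp,
\begin{align}
\Big|\M_n-m_n-\max_i\big(R_i+\tfrac12a_{ii}\big)\Big|&\le n^{-c}\big(\theta_n+\max_i|a_{ii}|\big)&&\text{for \ref{opt1}},\label{red1}\\
\Big|\M_n-m_n-\max_iR_i\Big|&\le n^{-c}\theta_n&&\text{for \ref{opt2}}.\label{red2}
\end{align}
Under the hypotheses of Theorem \ref{thm:norm2}, the estimate \eqref{red2} holds with $\alpha=4q$.
\end{theorem}

In the next statement, an operation is an arithmetic operation, a comparison or the evaluation of a power.

\begin{theorem}\label{thm:alg}
Let the exponents be as in Theorem \ref{thm:gro} or Theorem \ref{thm:norm}, and suppose that $\E|a|^{2q+\eps}<\infty$ for some $\eps>0$. There is a deterministic algorithm that, given $A_n$ and $k$, performs a number of operations polynomial in $n$ and $k$ and has the following property. Whp, for every $k$, it returns a feasible vector whose value is within $2^{-k}$ of the global optimum.
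\end{theorem}

\subsection{Organization of the rest of the paper}

Section \ref{s:loc} shows that a maximizer has a single large coordinate. Section \ref{s:red} analyzes the resulting $n$ local problems and proves Theorems \ref{thm:red} and \ref{thm:alg}. Theorems \ref{thm:gro}--\ref{thm:norm2} are deduced in Section \ref{s:laws}. The two results on the GOE are proved in Section \ref{s:goe}.

\section{Localization of maximizers}\label{s:loc}

We drop the subscript $n$ from $A_n$, $\M_n$ and $\lambda_n$. Since $A$ is symmetric, $\|A\|_{r\to p}=\|A\|_{p^*\to r^*}$. This exchange of exponents preserves all our hypotheses, so we assume from now on that $q=r^*\le p$. Put $s=r$ for \ref{opt1} and $s=p^*$ for \ref{opt2}. Then $1<s<2$ and $s\le r$, and for \ref{opt2},
\begin{equation}\label{eq:dual}
\M=\max_{\|y\|_s=1}\|Ay\|_q=\max_{\|y\|_s=\|x\|_r=1}y^\top Ax .
\end{equation}
The setting of Theorem \ref{thm:norm2} is exactly the case $q<2$.

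In Sections \ref{s:loc} and \ref{s:red} we assume the hypotheses of Theorem \ref{thm:red}. If $q\ge2$, let $c_0=\frac12(\frac1q-\frac2\alpha)$ and $T=n^{2/\alpha+\eps}$. If $q<2$, let $c_0=\frac14$ and $T=n^\eps$. Here $\eps\in(0,c_0)$ is chosen last, and \emph{the exponents $c$ do not depend on $\eps$}. In both cases $T\le n^{1/q-c_0}$. Whp no entry exceeds $T$ in absolute value, and this holds wop when all moments are finite. In these two sections we therefore replace $a_{ij}$ by $a_{ij}\one\{|a_{ij}|\le T\}$.

\subsection{Norm estimates}

The first estimate gains whenever both vectors are spread out. Its proof is a variant of the splitting argument of Kahn and Szemer\'edi \cite{FKS}.

\begin{lemma}\label{l:bilinear}
Let $q\ge2$ and $r=q^*$. Let $B$ be a symmetric $n\times n$ matrix with zero diagonal and independent symmetric entries above the diagonal. Suppose that $|B_{ij}|\le L$ and $n\E|B_{ij}|^q\le L^q$. Then, wop,
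\[
|y^\top Bx|\le L\log^5n\,\big(\|x\|_2\|y\|_r+\|x\|_r\|y\|_2\big)\qquad\text{for all }x,y\in\R^n .
\]
\end{lemma}

\begin{proof}
Rescale so that $L=n^{1/q}$. Then $\E B_{ij}^2\le1$. First let $x,y\in\{0,\pm1\}^n$ have supports of sizes $k$ and $l$, where by symmetry $1\le k\le l$. Put $t=k^{1/2}(n/l)^{1/q}$, so that $tl=L\|x\|_2\|y\|_r$.

The entries with $|B_{ij}|\le t$ contribute a sum of independent centered terms bounded by $2t$, with total variance at most $2kl\le2t^2l$. By Bernstein's inequality, this sum exceeds $tl\log^2n$ in absolute value with probability at most $2\exp(-C^{-1}l\log^2n)$. That permits a union bound over the at most $(2n)^{2l}$ pairs $(x,y)$, and over $k$ and $l$.

Next, $\sum_i|B_{ij}|\one\{|B_{ij}|>t\}$ has mean at most $nt^{1-q}$ and summands in $[0,L]$. Wop it is at most $2nt^{1-q}+L\log^2n$ for all $j,k,l$. The entries exceeding $t$ contribute at most $k$ times this quantity. Since $knt^{1-q}=tl\,k^{1-q/2}\le tl$ and $kL\le tl$, we obtain $|y^\top Bx|\le Ctl\log^2n$.

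For general $x$, write $x=\int_0^\infty x^{(t)}\,dt$ with $x_j^{(t)}=\sgn(x_j)\one\{|x_j|>t\}$. For $\rho\ge1$ we have $\|x^{(t)}\|_\rho\le\min\{n,\|x\|_\rho/t\}$, and $x^{(t)}=0$ for $t\ge\|x\|_\rho$. Hence $\int_0^\infty\|x^{(t)}\|_\rho\,dt\le(1+\log n)\|x\|_\rho$. Decompose $y$ in the same way and integrate the bound above.
\end{proof}

We also need a bound on truncated row sums of the original matrix. If $\E|a|^{2q}<\infty$ and $t^q\ge\sqrt n$, then, wop,
\begin{equation}\label{eq:rows}
\max_i\Big|\sum_{j\ne i}\big(|a_{ij}|^q\one\{|a_{ij}|\le t\}-\mu\big)\Big|\le t^q\log^2n .
\end{equation}
Indeed, each sum has mean $O(nt^{-q})=O(t^q)$ and variance $O(n)$, so Bernstein's inequality applies.

Let $a_1,a_2,\dots$ be independent copies of $a$, and define the norm
\[
\nu(y):=\Big(\mu^{-1}\,\E\Big|\sum_ky_ka_k\Big|^q\Big)^{1/q}.
\]
Put $K=\lfloor n^{c_0/10}\rfloor$.

\begin{lemma}\label{l:event}
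There is an event $\Ev$, which depends only on the off-diagonal entries and holds wop, on which the following are true for every choice of diagonal entries in $[-T,T]$.
\begin{enumerate}
\item[(a)] $|S_i-(n-1)\mu|\le\max\{T^q,\sqrt n\}\log^2n$ for all $i$. In particular, $S_i=\lambda^q(1+O(n^{-c}))$.
\item[(b)] If $q\ge2$, then $|y^\top Ax|\le\lambda\log^6n\,(\|x\|_2\|y\|_r+\|x\|_r\|y\|_2)$ for all $x,y$. If $q<2$, then $\|A\|_{2\to2}\le\sqrt n\log^6n$. In both cases, $\|Ay\|_q\le C\lambda\log^6n\,\|y\|_{\min\{r,2\}}$.
\item[(c)] $\|Ay\|_q\le\lambda(\nu(y)+n^{-c})$ whenever $\|y\|_\infty\le1$ and $y$ has at most $K$ nonzero coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:rows}. For (b), apply Lemma \ref{l:bilinear} with exponent $\max\{q,2\}$, and note that the diagonal contributes at most $T\|x\|_2\|y\|_2$. When $q<2$, use also $\|Ay\|_q\le n^{1/q-1/2}\|Ay\|_2$.

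For (c), fix $y$. Every $|(Ay)_j|^q$ is at most $(KT)^q$. For $j$ outside the support of $y$ these variables are independent. Their means are at most $\mu\nu(y)^q$, by the contraction principle. Bernstein's inequality gives, with probability at least $1-\exp(-K\log^2n)$,
\[
\|Ay\|_q^q\le(1+K^{-2})\lambda^q\nu(y)^q+CK^3(KT)^q\log^2n .
\]
Since $\nu(y)\le K$ and $T\le C\lambda K^{-10}$, this implies $\|Ay\|_q\le\lambda(\nu(y)+2/K)$. Take a union bound over the $n^{O(K)}$ admissible vectors with coordinates in $n^{-3}\mathbb Z$. Rounding a general $y$ to this grid changes both sides by $O(\lambda/n)$.
\end{proof}

\subsection{A single row is optimal}

\begin{lemma}\label{l:nu}
There is $\delta>0$ such that $\nu(y)\le(1-\delta)\|y\|_s+\delta\|y\|_\infty$ for all finitely supported $y$.
\end{lemma}

\begin{proof}
If $q=2$ or $a$ is Gaussian, then $\nu(y)=\|y\|_2\le\|y\|_s^{s/2}\|y\|_\infty^{1-s/2}$, and $\delta=1-s/2$ works. Otherwise our hypotheses give $s\le\rho:=\min\{q,q^*\}<2$, and it suffices to prove the inequality with $\rho$ in place of $s$.

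Let $\|y\|_\rho=1$ and $w_k=|y_k|^\rho$. For independent signs $\epsilon_k$ we have $\|\sum\epsilon_kv_k\|_{L^q}\le\|v\|_2$ if $q<2$. If $q>2$, interpolation between $q=2$ and $q=\infty$ gives $\|\sum\epsilon_kv_k\|_{L^q}\le\|v\|_{q^*}$. Conditioning on the $|a_k|$, we get $\mu\nu(y)^q\le f(w)$, where
\[
f(w)=\E\big\|(w_k|a_k|^q)_k\big\|_{2/q}\quad(q<2),\qquad f(w)=\E\Big(\sum_kw_k|a_k|^{q^*}\Big)^{q-1}\quad(q>2).
\]
In both cases $f$ is convex and symmetric, and $f(1,0,\dots)=\mu$. Moreover $f(\frac12,\frac12,0,\dots)<\mu$; for $q>2$ this uses that $|a|$ is not constant. Let $t=\min\{\frac12,1-\|w\|_\infty\}$. Then $w$ is majorized by $(1-t,t,0,\dots)$, so
\[
f(w)\le(1-2t)\mu+2tf(\tfrac12,\tfrac12,0,\dots).
\]
Since $t\ge\frac12(1-\|y\|_\infty)$, the claim follows.
\end{proof}

The next proposition extends the description of maximizers in \cite{CS} to general entries and to operator norms.

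\begin{proposition}\label{p:loc}
On $\Ev$ we have $\M=\lambda(1+O(n^{-c}))$, and there is an index $i$ with the following property. For \ref{opt2}, some maximizer $y$ in \eqref{eq:dual} satisfies $\|y-e_i\|_s\le n^{-c}$. For \ref{opt1}, some maximizer is proportional to $e_i+z$, where $z_i=0$, $\|z\|_\infty\le n^{-c}$ and $\|z\|_r^r=1+O(n^{-c})$.
\end{proposition}

\begin{proof}
We first check that $\M\ge\lambda(1-n^{-c})$. For \ref{opt2}, take $y=e_1$. For \ref{opt1}, take $e_1+z$ with $z_1=0$ and $z_j=\psi_q(a_{1j}/\lambda)$ for $j\neq1$. Then $\|z\|_r^r=S_1\lambda^{-q}$ and $\langle Ae_1,z\rangle=S_1\lambda^{1-q}$. Also $\|z\|_\infty\le n^{-c}$, so $\|z\|_2\le n^{-c}$, and $|z^\top Az|\le\lambda n^{-c}$ by Lemma \ref{l:event}(b). This gives the lower bound.

For a vector $y$, write $y=y^\la+y^\sm$, where $y^\la$ retains the $K$ coordinates of largest absolute value. If $\|y\|_s=1$, then $\|y^\sm\|_\rho\le K^{1/\rho-1/s}$ for $\rho\ge s$.

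Suppose that $s<r$, so that we are dealing with \ref{opt2}. Lemma \ref{l:event}(b) and (c) give $\|Ay\|_q\le\lambda(\nu(y^\la)+n^{-c})$ when $\|y\|_s=1$. By Lemma \ref{l:nu}, $\M\le\lambda(1+n^{-c})$ and every maximizer has $\|y\|_\infty\ge1-n^{-c}$. After a change of sign, this is the claim.

Now suppose that $s=r<2$, and let $\|x\|_r=\|y\|_r=1$. We have $|(y^\la)^\top Ax^\la|\le K^2T$, and $|(y^\sm)^\top Ax^\sm|\le\lambda n^{-c}$ by Lemma \ref{l:event}(b). Applying Lemma \ref{l:event}(c) to the two cross terms gives
\begin{equation}\label{eq:cross}
y^\top Ax\le\lambda\big(\nu(y^\la)\|x^\sm\|_r+\|y^\sm\|_r\,\nu(x^\la)+n^{-c}\big).
\end{equation}
The pairs $(\nu(y^\la),\|y^\sm\|_r)$ and $(\|x^\sm\|_r,\nu(x^\la))$ lie in the unit ball of $\ell_r^2$.

For \ref{opt2}, it follows that $\M\le\lambda(1+n^{-c})$, and that at a maximizer both pairs have Euclidean norm at least $1-n^{-c}$. Since $r<2$, each pair is within $n^{-c}$ of a coordinate vector, and by \eqref{eq:cross} it is the same one. Thus one of $\nu(x^\la)$ and $\nu(y^\la)$ is at least $1-n^{-c}$. Exchange $x$ and $y$ if necessary, and apply Lemma \ref{l:nu}.

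For \ref{opt1}, take $y=x$ and put $t=\|x^\la\|_r^r$. Then
\[
2\nu(x^\la)\|x^\sm\|_r\le2(t(1-t))^{1/r}\le2^{1-2/r},
\]
so again $\M\le\lambda(1+n^{-c})$. At a maximizer, both inequalities are equalities up to $n^{-c}$. Hence $t=\frac12+O(n^{-c})$, and Lemma \ref{l:nu} gives $\|x^\la\|_r-\|x\|_\infty\le n^{-c}$. One coordinate therefore has $|x_i|^r=\frac12+O(n^{-c})$, and all others are $O(n^{-c})$.
\end{proof}

\section{Proofs of Theorem \ref{thm:red} and Theorem \ref{thm:alg}}\label{s:red}

We assume $q\ge2$, so that $s\le r\le2$, until Section \ref{ss:small}.

\subsection{The local problems and their concavity}

Fix $i\in[n]$. For \ref{opt1}, the variable is $z\in\R^{[n]\setminus\{i\}}$, and we set
\[
Q(z)=\tfrac12(e_i+z)^\top A(e_i+z),\qquad P(z)=\tfrac1r\|z\|_r^r .
\]
In this case both $x$ and $u$ will stand for $z$. For \ref{opt2}, the variable is $z=(x,u)\in\R^n\times\R^{[n]\setminus\{i\}}$, and
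\[
Q(z)=(e_i+u)^\top Ax,\qquad P(z)=\tfrac1r\|x\|_r^r+\tfrac1s\|u\|_s^s .
\]
Let $\omega=\frac1r+\frac1s>1$ and $N(t)=((t+1/s)/\omega)^\omega$. The function $N$ is convex, $N$ and $N'$ are positive on $[0,2]$, and $N(1/r)=N'(1/r)=1$. For $\eta=n^{-c_1}$, define
\[
\Z:=\{z:\|z\|_\infty\le\eta,\ P(z)\le2\},\qquad\Lambda_i:=\max_{z\in\Z}\frac{Q(z)}{N(P(z))}.
\]

\begin{lemma}\label{l:max}
If $c_1>0$ is small enough, then $(T/\lambda)^{q-1}\le\eta$, and $\M=\max_i\Lambda_i$ on $\Ev$.
\end{lemma}

\begin{proof}
The first claim holds for $c_1<c_0$. For \ref{opt1}, we have $N(P(z))=2^{-2/r}\|e_i+z\|_r^2$, so the second claim follows from Proposition \ref{p:loc}.

For \ref{opt2}, the weighted arithmetic-geometric mean inequality gives $\|x\|_r\|e_i+u\|_s\le N(P(z))$, with equality when $\|x\|_r^r=1+\|u\|_s^s$. Hence $\Lambda_i\le\M$. Conversely, take $y$ and $i$ from Proposition \ref{p:loc}, and put $u=y/y_i-e_i$. Let $x$ be the positive multiple of $\Psi_q(A(e_i+u))$ with $\|x\|_r^r=1+\|u\|_s^s$. Then $Q(z)/N(P(z))=\M$. Moreover $\|A(e_i+u)\|_q\ge\M$, while $\|A(e_i+u)\|_\infty\le T+\|Au\|_q\le\lambda n^{-c}$. So $\|z\|_\infty\le n^{-c}$, and $z\in\Z$ for small $c_1$.
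\end{proof}

Fix such a $c_1$, independent of $\eps$. On $\Z$ we have $\|u\|_2\le n^{-c}$, and also $\|x\|_2\le n^{-c}$ if $r<2$. Let $Q_2$ be the homogeneous quadratic part of $Q$, and let
\[
D(z,z'):=P(z)-P(z')-\langle\nabla P(z'),z-z'\rangle .
\]
This is a sum of nonnegative terms, one for each coordinate.

\begin{lemma}\label{l:concave}
On $\Ev$, we have $|Q_2(z-z')|\le\lambda n^{-c}D(z,z')$ for all $z,z'\in\Z$.
\end{lemma}

\begin{proof}
Consider one block of coordinates, $x$ or $u$, with exponent $\rho\in\{r,s\}$. Let $v$ be the corresponding block of $z-z'$, and let $w_j=\max\{|z_j|,|z_j'|\}$. The second derivative of $|t|^\rho/\rho$ is $(\rho-1)|t|^{\rho-2}$. Omitting coordinates with $w_j=0$, we get $D:=D(z,z')\ge\frac{\rho-1}2\sum_jv_j^2w_j^{\rho-2}$. Since $\|w\|_\infty\le\eta$ and $\|w\|_\rho\le C$, this and H\"older's inequality give
\begin{equation}\label{eq:breg}
\|v\|_2^2\le C\eta^{2-\rho}D,\qquad\|v\|_\rho^2\le CD .
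\end{equation}
For \ref{opt1}, the lemma now follows from Lemma \ref{l:event}(b). For \ref{opt2}, with blocks $v_x$ and $v_u$, that estimate reads
\[
|Q_2(z-z')|\le\lambda\log^6n\,\big(\|v_u\|_2\|v_x\|_r+\|v_u\|_r\|v_x\|_2\big).
\]
The first product is at most $n^{-c}D$ because $s<2$. So is the second if $r<2$, since $\|v_u\|_r\le\|v_u\|_s$. If $r=2$, the two products are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Work on $\Ev$, and let $t\in[\lambda/2,2\lambda]$. By Lemma \ref{l:concave}, $Q-tN'(0)P$ lies below its tangent planes on the convex set $\Z$, so it is concave there. The function $N(P)-N'(0)P$ is convex, being a convex nondecreasing function of $P$. Hence $Q-tN(P)$ is concave on $\Z$.

The set $\Z$ lies between Euclidean balls of radii $1/n$ and $C$. The ellipsoid method \cite[Theorem 2.4]{Bubeck} therefore maximizes $Q-tN(P)$ over $\Z$ to accuracy $2^{-k}$ in a number of operations polynomial in $n$ and $k$. Do this for each $i$. By Lemma \ref{l:max}, the largest of the $n$ maxima has the sign of $\M-t$, and its absolute value is comparable to $|\M-t|$. Bisection in $t$ thus yields $i$ and $z$ with $Q(z)/N(P(z))\ge\M-C2^{-k}$. Increase $k$ by a constant, and return $e_i+z$ for \ref{opt1} or $x$ for \ref{opt2}, normalized in $\ell_r$.
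\end{proof}

\subsection{Deleting one row and column}

For $l\ne i$, let $\Z^{(l)}=\{z\in\Z:x_l=u_l=0\}$, and let $\Lambda_i^{(l)}$ be the maximum of $Q/N(P)$ over $\Z^{(l)}$. This problem does not involve row or column $l$ of $A$.

\begin{lemma}\label{l:tangent}
Let $\Z'$ be $\Z$ or $\Z^{(l)}$. Let $z'$ maximize $Q/N(P)$ over $\Z'$, with value $\Lambda'$, and put $G=Q-\Lambda'N(P)$. On $\Ev$,
\begin{equation}\label{eq:first}
\Lambda'=\lambda(1+O(n^{-c})),\qquad P(z')=1/r+O(n^{-c}),
\end{equation}
and for every $z\in\Z$,
\begin{equation}\label{eq:tangent}
G(z)\le\langle\nabla G(z'),z-z'\rangle-\lambda(1-n^{-c})D(z,z').
\end{equation}
The inner product in \eqref{eq:tangent} is nonpositive when $z\in\Z'$.
\end{lemma}

\begin{proof}
Lemma \ref{l:concave}, with base point $0$, shows that $Q(z)=\langle Ae_i,x\rangle+O(\lambda n^{-c})$ on $\Z$. Hence
\[
\frac{Q(z)}{N(P(z))}\le\lambda\left(\frac{(rP(z))^{1/r}}{N(P(z))}+n^{-c}\right).
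\]
The function $(rt)^{1/r}/N(t)$ has maximum value $1$, attained only at $t=1/r$, where its second derivative is negative. On the other hand, take $x_j=\psi_q(a_{ij}/\lambda)$ for $j\notin\{i,l\}$, and set all other coordinates of $z$ to zero. This point lies in $\Z'$ and has value $\lambda(1+O(n^{-c}))$. Together these facts prove \eqref{eq:first}.

Let $\lambda'=\Lambda'N'(P(z'))=\lambda(1+O(n^{-c}))$. Since $G(z')=0$ and $N$ is convex,
\[
G(z)\le\langle\nabla G(z'),z-z'\rangle+Q_2(z-z')-\lambda'D(z,z').
\]
Lemma \ref{l:concave} now gives \eqref{eq:tangent}. The last assertion holds because $z'$ maximizes $G$ over the convex set $\Z'$.
\end{proof}

The following cavity estimate is the main step. It is in the spirit of the leave-one-out analysis of convex programs in \cite{EK}.

\begin{proposition}\label{p:cavity}
For each $l\ne i$ there are vectors $w_1,w_2,w_3$ in the Euclidean unit ball, which vanish at $l$ and depend only on the entries outside row and column $l$, such that on $\Ev$,
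\[
\Big|\Lambda_i-\Lambda_i^{(l)}-q^{-1}\lambda^{1-q}|a_{il}|^q\Big|\le n^{-c}\lambda^{1-q}\sum_{k=1}^3|\langle Ae_l,w_k\rangle|^q .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:tangent} with $\Z'=\Z^{(l)}$. Choose $z'$, with blocks $x'$ and $u'$, as a measurable function of the entries outside row and column $l$. Put $\zeta=\langle Ae_l,u'\rangle$. At $z'$, the derivative of $G$ in $x_l$ is $a_{il}+\zeta$. For \ref{opt2} there is also the coordinate $u_l$, in which the derivative is $\langle Ae_l,x'\rangle$.

\emph{Upper bound.} Let $z$ attain $\Lambda_i$, so that $G(z)=(\Lambda_i-\Lambda_i^{(l)})N(P(z))$. Setting $x_l$ and $u_l$ to zero maps $z$ into $\Z^{(l)}$. The remaining coordinates therefore make a nonpositive contribution to the inner product in \eqref{eq:tangent}. It follows that
\[
G(z)\le\Big[(a_{il}+\zeta)x_l-\tfrac\lambda r(1-n^{-c})|x_l|^r\Big]+\Big[\langle Ae_l,x'\rangle u_l-\tfrac\lambda4|u_l|^s\Big],
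\]
where the second bracket is absent for \ref{opt1}. Use $|u_l|^s\ge\eta^{s-r}|u_l|^r$, Young's inequality in each bracket, and $N(P(z))=1+O(n^{-c})$. With $\zeta'=\langle Ae_l,\eta^{1-s/r}x'\rangle$, we obtain
\begin{equation}\label{eq:cavup}
\Lambda_i-\Lambda_i^{(l)}\le\lambda^{1-q}\Big((q^{-1}+n^{-c})|a_{il}+\zeta|^q+C|\zeta'|^q\Big).
\end{equation}

\emph{Lower bound.} Let $z$ be obtained from $z'$ by setting $x_l=t:=\psi_q(a_{il}/\lambda)$. Then $|t|\le\eta$ and $P(z)=1/r+O(n^{-c})$, so $z\in\Z$. By Lemma \ref{l:concave} and \eqref{eq:first},
\[
G(z)\ge t(a_{il}+\zeta)-\tfrac\lambda r(1+n^{-c})|t|^r .
\]
Since $\Lambda_i-\Lambda_i^{(l)}\ge G(z)/N(P(z))$, this gives
\begin{equation}\label{eq:cavlow}
\Lambda_i-\Lambda_i^{(l)}\ge\lambda^{1-q}\Big((q^{-1}-n^{-c})|a_{il}|^q-2|a_{il}|^{q-1}|\zeta|\Big).
\end{equation}

Both $u'$ and $\eta^{1-s/r}x'$ have Euclidean norm at most $n^{-c_2}$ for some $c_2>0$. For the latter vector, this is because $r<2$ or $s<r$. Take $w_1=e_i$, $w_2=n^{c_2}u'$ and $w_3=n^{c_2}\eta^{1-s/r}x'$. The proposition follows from \eqref{eq:cavup}, \eqref{eq:cavlow} and $|a+\zeta|^q\le|a|^q+C(|a|^{q-1}|\zeta|+|\zeta|^q)$.
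\end{proof}

\subsection{Proof of Theorem \ref{thm:red} when \texorpdfstring{$q\ge2$}{q at least 2}}

Let $\Lambda_i(d)$ denote $\Lambda_i$ with the entry $a_{ii}$ replaced by a constant $d\in[-T,T]$. Put
\[
F_i(d):=\Lambda_i(d)-R_i,\qquad\theta:=\lambda^{1-q}T^q=n^{q\eps}\theta_n .
\]
The law of $F_i(d)$ does not depend on $i$.

\medskip\noindent\emph{Step 1: Concentration.} We claim that for each $d$, wop,
\begin{equation}\label{eq:conc}
\max_i|F_i(d)-\E F_i(d)|\le n^{-c}\theta .
\end{equation}
It suffices to treat $F=F_1(d)$. Let $\E_l$ be conditional expectation given the upper left $l\times l$ corner of $A$. Let $U_l$ be the expression inside the absolute value in Proposition \ref{p:cavity}. Then $F-U_l$ does not depend on row or column $l$, so
\[
F-\E F=\sum_{l=2}^n(\E_l-\E_{l-1})U_l .
\]
For fixed $k\ge2$, Rosenthal's inequality for martingales \cite[Theorem 21.1]{Burk} gives
\[
\|F-\E F\|_{L^k}\le C_k\Big\|\sum_l\E_{l-1}U_l^2\Big\|_{L^{k/2}}^{1/2}+C_k\Big(\sum_l\E|U_l|^k\Big)^{1/k}.
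\]
We always have $|U_l|\le n^C$, so the complement of $\Ev$ makes a negligible contribution. Condition on the entries outside row and column $l$, which include those seen by $\E_{l-1}$. By the inequalities of Khintchine and Minkowski, the conditional $k$-th moment of each $|\langle Ae_l,w_j\rangle|^q$ is at most $C_k\E|a_{12}|^{kq}$. This is $O(1)$ for $k=2$ and at most $C_kT^{kq}$ in general. Proposition \ref{p:cavity} thus yields
\[
\|F-\E F\|_{L^k}\le C_kn^{-c}\lambda^{1-q}\big(\sqrt n+n^{1/k}T^q\big),
\]
with $c$ independent of $k$. Since $T^q\ge\sqrt n$, Markov's inequality proves \eqref{eq:conc}.

Define $m_n:=\E F_1(0)$. By \eqref{eq:first} and Lemma \ref{l:event}(a), $m_n=(1+o(1))\lambda$. We have shown that, wop,
\begin{equation}\label{eq:local}
\Lambda_i(0)=m_n+R_i+O(n^{-c}\theta)\qquad\text{for all }i .
\end{equation}

\noindent\emph{Step 2: The diagonal in \ref{opt1}.} The entry $d$ adds $d/2$ to $Q$. By \eqref{eq:first}, $N(P)=1+O(n^{-c})$ at the maximizers for both $\Lambda_i(d)$ and $\Lambda_i(0)$. Using each as a test point for the other problem gives
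\begin{equation}\label{eq:diag1}
\Lambda_i(d)-\Lambda_i(0)=\tfrac d2\big(1+O(n^{-c})\big).
\end{equation}

\noindent\emph{Step 3: The diagonal in \ref{opt2}.} Now $d$ adds $dx_i$ to $Q$. Let $d_0=T^{3/4}$. Whp, $\max_i|a_{ii}|\le d_0$. Take $z'$ and $G$ from Lemma \ref{l:tangent}, for $\Z'=\Z$ and $d=0$. Choose $d\in\{\pm d_0\}$ with $dx_i'\le0$, and let $z$ attain $\Lambda_i(d)$. By \eqref{eq:tangent},
\[
(\Lambda_i(d)-\Lambda_i(0))N(P(z))=G(z)+dx_i\le dx_i-\tfrac\lambda2D(z,z').
\]
If $dx_i>0$, then $x_ix_i'\le0$, and so $D(z,z')\ge|x_i|^r/r$. In all cases the right side is therefore at most $C\lambda^{1-q}d_0^q\le n^{-c}\theta$. Thus at least one of $\Lambda_i(\pm d_0)$ is at most $\Lambda_i(0)+n^{-c}\theta$.

Replacing $A$ by $-A$ preserves $\Lambda_i$ and $R_i$, so $\E F_i(d_0)=\E F_i(-d_0)$. By \eqref{eq:conc}, the same upper bound then holds wop for both signs. Since $\Lambda_i(\cdot)$ is convex, we conclude that, wop,
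\begin{equation}\label{eq:diag2}
|\Lambda_i(d)-\Lambda_i(0)|\le n^{-c}\theta\qquad\text{for all }i\text{ and all }|d|\le d_0 .
\end{equation}

Finally, choose $\eps<c/(2q)$. Lemma \ref{l:max} and \eqref{eq:local}--\eqref{eq:diag2} give \eqref{red1} and \eqref{red2}.\qed

\subsection{Proof of Theorem \ref{thm:red} when \texorpdfstring{$q<2$}{q less than 2}}\label{ss:small}

Here we do not use concavity. Instead we use that $T=n^\eps$ is small. Choose $\eta=n^{-c_1}$ with $c_1$ small enough, and let
\[
F_i(A):=\max\big\{\|Ay\|_q^q:\|y\|_s\le1,\ \|y-e_i\|_2\le\eta\big\}-\|Ae_i\|_q^q .
\]
By Proposition \ref{p:loc}, $\M^q=\max_i(F_i+\|Ae_i\|_q^q)$ on $\Ev$.

Let $A\in\Ev$, and let $A'$ be any symmetric matrix with entries in $[-T,T]$. Let $e_i+v$ attain the maximum for $A$. Put $f=Av$, $h=Ae_i$ and $h'=A'e_i$. Then $\|f\|_2\le\eta\sqrt n\log^6n$, and by convexity,
\[
F_i(A')\ge\|h'+f\|_q^q-\|h'\|_q^q+q\langle\Psi_q(h'+f),(A'-A)v\rangle .
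\]
Since $|\psi_q(t)-\psi_q(t')|\le4T$ when $|t-t'|\le2T$, the function $t\mapsto|t+f_j|^q-|t|^q$ has oscillation at most $8T|f_j|$ on $[-T,T]$. Consequently,
\[
F_i(A)-F_i(A')\le\sum_j8T|f_j|\one\{a_{ij}\ne a_{ij}'\}+\sum_{j,k}4T(T+|f_j|)|v_k|\one\{a_{jk}\ne a_{jk}'\}.
\]
The weights on the right depend only on $A$. Their Euclidean norm is at most $W:=CT^2\eta\sqrt n\log^6n$, which is at most $n^{1/2-c}$ if $\eps<c_1/4$. Talagrand's convex distance inequality \cite[Chapter 7]{BLM} now gives
\[
\P(F_i\le t)\,\P\big(\Ev\cap\{F_i\ge t+W\log n\}\big)\le\exp(-C^{-1}\log^2n)\qquad\text{for all }t\in\R .
\]
Hence, wop, each $F_i$ is within $W\log n$ of its median $\bar F\ge0$, which does not depend on $i$. Define $m_n^q=(n-1)\mu+\bar F$. Since $\|Ae_i\|_q^q=S_i+O(T^q)$, we get
\[
\M^q=m_n^q+\max_i\big(S_i-(n-1)\mu\big)+O(n^{1/2-c}).
\]
The middle term is $O(\sqrt n\log^2n)$, so Proposition \ref{p:loc} shows that $m_n=\lambda(1+O(n^{-c}))$. Taking $q$-th roots proves \eqref{red2} with $\alpha=4q$.\qed

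\section{Proofs of Theorems \ref{thm:gro}, \ref{thm:norm} and \ref{thm:norm2}}\label{s:laws}

We return to the untruncated matrix.

\subsection{The Gumbel phase}

Apply Theorem \ref{thm:red} with $\alpha=4q$. Then $\theta_n$ is a constant multiple of $\tau_n$, and \eqref{lim:gumbel} follows from the next lemma.

\begin{lemma}
If $\E|a|^{4q+\eps}<\infty$ for some $\eps>0$, then $\Gamma_n(\max_iR_i/\tau_n)\dto\mathsf G$.
\end{lemma}

\begin{proof}
Write $R_i/\tau_n=n^{-1/2}\sum_{j\ne i}X_{ij}$. The $X_{ij}$ have mean zero, variance one, and a finite moment of some order $\beta>4$. Fix $x$, and define $t_n\sim\sqrt{2\log n}$ by $\Gamma_n(t_n)=x$. We use the moderate deviation theorem \cite{Michel}: if $\gamma^2<\beta-2$, the upper tail at $t$ of a normalized sum of $n$ such i.i.d.\ variables is asymptotic to the normal tail, uniformly for $0\le t\le\gamma\sqrt{\log n}$. For fixed $k\ge1$ and $\delta>0$, it gives
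\begin{equation}\label{eq:md}
n\,\P\Big(n^{-1/2}\sum_{j>k}X_{1j}>t_n\pm kn^{-\delta}\Big)\to e^{-x}.
\end{equation}
Choose $\delta$ so small that $\P(|X_{12}|>n^{1/2-\delta})=o(n^{-2})$. Let $E_i$ be the event that $R_i/\tau_n>t_n$ and $\max_{j\ne i}|X_{ij}|\le n^{1/2-\delta}$. Whp the second condition holds for all $i$.

The sums $\sum_{j>k}X_{ij}$, $i\le k$, are independent of each other and of the entries within $[k]\times[k]$. Under the second condition, those entries change $R_i/\tau_n$ by at most $kn^{-\delta}$. Imposing that condition changes the probability in \eqref{eq:md} by $o(1/n)$. Hence $n^k\P(E_1\cap\dots\cap E_k)\to e^{-kx}$. By the method of factorial moments, $\sum_i\one_{E_i}$ converges to a Poisson variable with mean $e^{-x}$, which proves the lemma.
\end{proof}

\subsection{The Fr\'echet phases}

Let $a$ be heavy-tailed with index $\alpha$, and let $a_*=\max_{i<j}|a_{ij}|$. By classical extreme value theory, $a_*/b_n\dto\Phi_\alpha$, and $\max_ia_{ii}/(\kappa b_n')\dto\Phi_\alpha$ if $\kappa>0$. As in \cite{Sosh,RX}, we separate the largest entries. Put $t=b_nn^{-\delta}$ with $\delta>0$ small. Then $\P(|a|>t)=n^{-2+\alpha\delta+o(1)}$. By a union bound, whp the matrix $A^\la=(a_{ij}\one\{|a_{ij}|>t\})$ has zero diagonal and at most one nonzero entry in each row. Also $a_*>t$ whp.

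\begin{proof}[Proof of \eqref{lim:f1}]
Since $\alpha<2q$, for small $\delta$ we have
\[
n\E|a|^q\one\{|a|\le t\}\le n^{1+o(1)}(1+t^{q-\alpha})\le t^q .
\]
Lemma \ref{l:bilinear} with $L=t$ gives $\|A-A^\la\|_{r\to q}\le3t\log^5n=o(b_n)$ wop. Replacing $A$ by $A^\la$ therefore changes $\M$ by $o(b_n)$. Because $r\le p$, we have $\|A^\la\|_{r\to p}=a_*$. Summing $2|x_ix_j|\le2^{1-2/r}(|x_i|^r+|x_j|^r)^{2/r}$ over the disjoint pairs that support $A^\la$ gives $M_r(A^\la)\le2^{1-2/r}a_*$. Equality is attained on the pair carrying $a_*$. Thus $\M=a_*+o(b_n)$ whp.
\end{proof}

\begin{proof}[Proof of \eqref{lim:f2} and \eqref{lim:f3}]
If $2q<\alpha<4q$, then $t^q\ge\sqrt n$ for small $\delta$. By \eqref{eq:rows} and the structure of $A^\la$, whp,
\[
\max_iR_i=q^{-1}\lambda^{1-q}\big(a_*^q+o(b_n^q)\big).
\]
Note that $(a_*/b_n)^q\dto\Phi_{\alpha/q}$, and that $\lambda^{1-q}b_n^q=n^{o(1)}\theta_n=n^{2q/\alpha-1/r+o(1)}$. Theorem \ref{thm:red} gives \eqref{lim:f2} for \ref{opt2}, and for \ref{opt1} when $\kappa=0$.

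If $\kappa>0$, the diagonal term in \eqref{red1} has size $n^{1/\alpha+o(1)}$. We have $2q/\alpha-1/r>1/\alpha$ exactly when $\alpha<r(2q-1)=2q+r$, so \eqref{lim:f2} holds in that range. If $\alpha>2q+r$, apply Theorem \ref{thm:red} with $\min\{\alpha,4q\}$ in place of $\alpha$. Then $\theta_n\le n^{-c}b_n'$. By \eqref{eq:rows}, for every $\delta>0$, whp $\max_i|R_i|\le n^\delta\theta_n$. The diagonal term therefore dominates, which proves \eqref{lim:f3}.
\end{proof}

\section{Proofs related to the Gaussian orthogonal ensemble}\label{s:goe}

\subsection{Proof of Theorem \ref{thm:goe}}

We use the notation of Section \ref{s:red} for \ref{opt1}, with $\alpha=4q$, $i=1$ and $d=0$. Wop the truncation changes no entry. Since $q>2$, both $\theta_n$ and $\max_i|R_i|$ are $O(n^{-c})$ wop. By \eqref{red1} and \eqref{eq:local}, whp,
\begin{equation}\label{eq:goe}
\M=\Lambda_1(0)+\tfrac12\max_ia_{ii}+O(n^{-c}).
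\end{equation}
The variables $a_{ii}/\sqrt2$ are independent and standard normal. It therefore suffices to prove that $\Lambda_1(0)=2^{2/r-1}\mathsf m_n+O(n^{-c})$ whp, and to compare $\mathsf m_n$ with its leading term.

\medskip\noindent\emph{Step 1: The deterministic problem.} Let $g$ be a standard normal vector in $\R^{n-1}$, independent of $A$, and let $g^\uparrow$ be its increasing rearrangement. We use the bound $\E\|g^\uparrow-\bar g\|_2^2\le C\log n$. It follows from \cite[Corollary 6.14]{BL}, by which the empirical measure of $n$ standard normal variables has mean square Wasserstein distance $O(n^{-1}\log\log n)$ from the normal law. By convexity,
\[
0\le\E\|g\|_q^q-\|\bar g\|_q^q\le q\,\E\big[\|\Psi_q(g)\|_2\|g^\uparrow-\bar g\|_2\big]\le C\sqrt{n\log n}.
\]
Hence $\|\bar g\|_q=\lambda+O(n^{-c})$. Also $\|\bar g\|_\infty\le\sqrt{2\log n}$. Define
\[
\bar m:=\max_{z\in\Z}\frac{\sqrt{1+\|z\|_2^2}\,\langle\bar g,z\rangle}{N(P(z))}.
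\]
As in the proof of \eqref{eq:first}, $\bar m=(1+o(1))\lambda$ and a maximizer $z$ has $\|z\|_r^r=1+o(1)$. Shrinking one coordinate keeps $z$ in $\Z$, so
\[
\frac{z_j^2}{1+\|z\|_2^2}+\frac{\bar g_jz_j}{\langle\bar g,z\rangle}\ge\frac{2|z_j|^r}{1+\|z\|_r^r}.
\]
Since $z_j^2\le\eta^{2-r}|z_j|^r$, it follows that $|z_j|^{r-1}\le C|\bar g_j|/\lambda$. Thus $\|z\|_\infty\le n^{-1/r}\log^Cn$, the point $z$ is feasible in \eqref{eq:mn}, and $\bar m=2^{2/r-1}\mathsf m_n$.

The same bound gives $\|z\|_2^2\le n^{1-2/r}\log^Cn$. On the other hand, the $\ell_r$-unit vector proportional to $\Psi_q(\bar g)$ lies in $\Z$, and its squared Euclidean norm is at least $n^{1-2/r}$. Therefore
\[
C^{-1}n^{2-3/r}\le\bar m-\|\bar g\|_q\le n^{2-3/r}\log^Cn .
\]
So $\bar m-\lambda=o((\log n)^{-1/2})$ if and only if $r<3/2$.

\medskip\noindent\emph{Step 2: A two-sided Gaussian comparison.} Put $V(z)=\bar mN(P(z))$ and $Y(z)=\sqrt{1+\|z\|_2^2}\,\langle g,z\rangle$. We claim that
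\begin{equation}\label{eq:compare}
\E\max_\Z(Q-V)=\E\max_\Z(Y-V)+O(n^{-c}).
\end{equation}
One direction is the Sudakov--Fernique inequality. To obtain both, we control the interpolation error by log-concavity, an idea used for the Gardner problem in \cite{ST}.

For $z,z'\in\Z$, write $U=\|z\|_2^2$, $U'=\|z'\|_2^2$, $\rho=\langle z,z'\rangle$ and $w=\sqrt{(1+U)(1+U')}-1$. The centered Gaussian processes $Q$ and $Y$ have covariances $\rho+\rho^2/2$ and $(1+w)\rho$. Hence
\[
\Delta(z,z'):=\E(Y(z)-Y(z'))^2-\E(Q(z)-Q(z'))^2=(w-\rho)^2+\tfrac12(U^2+U'^2)-w^2 .
\]
Since $\rho\le\sqrt{UU'}\le w\le(U+U')/2$, we have
\begin{equation}\label{eq:Delta}
0\le\Delta(z,z')\le\tfrac14\|z-z'\|_2^4+\tfrac12(U-U')^2 .
\end{equation}
Let $\beta=n^3$ and $H_t=\sqrt t\,Q+\sqrt{1-t}\,Y-V$. Put $\varphi(t)=\beta^{-1}\E\log\int_\Z e^{\beta H_t}dz$, where $dz$ is normalized Lebesgue measure. Gaussian integration by parts gives $\varphi'(t)=-\frac\beta4\E\langle\Delta(z,z')\rangle_t$. Here $\langle\cdot\rangle_t$ averages over independent samples from the density proportional to $e^{\beta H_t}$.

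On $\Z$, the second derivative of $Y$ in a direction $v$ is at most $C\|g\|_q\|v\|_2\|v\|_r$ in absolute value. Wop $\|g\|_q\le2\lambda$. By \eqref{eq:breg}, Lemma \ref{l:concave} and the convexity of $N$, we then have, wop, for all $t\in[0,1]$ and $z,z'\in\Z$,
\[
H_t(z)-H_t(z')-\langle\nabla H_t(z'),z-z'\rangle\le-C^{-1}\lambda D(z,z')\le-C^{-1}\lambda\|z-z'\|_2^2 .
\]
The Brascamp--Lieb inequality \cite{BrL} gives $\Var_t(f)\le C(\beta\lambda)^{-1}\langle\|\nabla f\|_2^2\rangle_t$ for smooth $f$. Apply it to $\|z\|_2^2$, to each coordinate, and then to $\|z-\langle z\rangle_t\|_2^2$. This yields
\[
\langle(U-U')^2\rangle_t\le\frac C{\beta\lambda},\qquad\langle\|z-z'\|_2^4\rangle_t\le\frac{Cn^2}{(\beta\lambda)^2}.
\]
Since $\Delta$ is bounded, the exceptional event is negligible, and \eqref{eq:Delta} gives $|\varphi'|\le C/\lambda$.

Finally, $\varphi(t)=\E\max_\Z H_t+O(1/n)$. To see this, shrink $\Z$ towards a maximizer by the factor $n^{-5}$. The resulting set has measure at least $n^{-5n}$, and the Lipschitz constant of $H_t$ has expectation at most $n^2$. This proves \eqref{eq:compare}.

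\medskip\noindent\emph{Step 3: Conclusion.} The maximum of $Y-V$ does not change when $g$ is replaced by $g^\uparrow$, and it vanishes when $g$ is replaced by $\bar g$. Since $\|z\|_2\le n^{-c}$ on $\Z$,
\[
\E\Big|\max_\Z(Y-V)\Big|\le2n^{-c}\,\E\|g^\uparrow-\bar g\|_2=O(n^{-c}).
\]
Moreover $\Var Q(z)\le n^{-c}$ on $\Z$. By \eqref{eq:compare} and Gaussian concentration, $\max_\Z(Q-V)=O(n^{-c})$ whp. As $N$ is bounded below, $\Lambda_1(0)=\bar m+O(n^{-c})$ whp. With \eqref{eq:goe}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:tw}}

We may assume $\eps<1/6$, and we write $r=r_n$. Diagonalize $A=O\,\mathrm{diag}(\xi)\,O^\top$, where $\xi_1\ge\dots\ge\xi_n$ and $O$ is Haar distributed on $SO(n)$, independently of $\xi$. With $H(x)=\log\|x\|_r^2$,
\[
M_r(A)=\mathcal T(\xi,O):=\max_{\|z\|_2=1}e^{-H(Oz)}\sum_j\xi_jz_j^2 .
\]
For $|t|\le1$ we have $|\psi_r(t)-t|\le C|r-2|(|t|+1/n)\log n$. On the unit sphere, $\|x\|_r^r=\langle\Psi_r(x),x\rangle$, and the tangential gradient of $H$ is $2(\Psi_r(x)/\|x\|_r^r-x)$. Hence $H$ is bounded by $L$ and is $L$-Lipschitz on the sphere, where $L=Cn^{-1/6-\eps}\log n$. We will use concentration on $SO(n)$ \cite[Theorem 5.17]{Meckes}: if $f$ is $C\sqrt nL$-Lipschitz in the Hilbert--Schmidt norm, then
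\begin{equation}\label{eq:haar}
\P(|f(O)-\E f(O)|>tL)\le2e^{-t^2/C}.
\end{equation}

\noindent\emph{Step 1: The spectrum.} Let $\gamma_1\ge\dots\ge\gamma_n$ be the quantiles of the semicircle law on $[-2\sqrt n,2\sqrt n]$. Call $\xi$ \emph{regular} if
\[
\|\xi-\gamma\|_\infty\le n^{-1/6+\eps/24}\qquad\text{and}\qquad\xi_1-\xi_k\ge n^{-1/6-\eps/8}k^{2/3}\quad\text{for all }k\ge2 .
\]
The vector $\gamma$ is regular, since $\gamma_1-\gamma_k\ge C^{-1}n^{-1/6}k^{2/3}$. The GOE spectrum is regular whp. Indeed, the first condition follows from eigenvalue rigidity \cite{EYY}, and it implies the second when $k^{2/3}\ge n^{\eps/12}$. For smaller $k$, use that $n^{1/6}(\xi_1-\xi_2)$ converges in distribution to an almost surely positive limit \cite{RRV}.

\medskip\noindent\emph{Step 2: The maximizer is close to the top eigenvector.} Fix a regular $\xi$. For $2\le k\le n$ and a unit vector $v\in\R^k\subset\R^n$, define
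\[
\mathcal T_k(v,O):=\max\Big\{e^{-H(O(tv+w))}\Big(\xi_1t^2+\sum_{j>k}\xi_jw_j^2\Big):\ t\in\R,\ w\perp\R^k,\ t^2+\|w\|_2^2=1\Big\}.
\]
By invariance of Haar measure under $SO(k)$, the law of $\mathcal T_k(v,O)$ does not depend on $v$. The function $\mathcal T_k$ is $C\sqrt nL$-Lipschitz in both arguments. Apply \eqref{eq:haar} on a $1/n$-net of the unit sphere of $\R^k$ with at most $(3n)^k$ points. We find that, wop,
\[
\mathcal T_k(v,O)\le\mathcal T_k(e_1,O)+L\sqrt k\log n\le\mathcal T(\xi,O)+L\sqrt k\log n\qquad\text{for all }k\text{ and }v .
\]
Write a maximizer for $\mathcal T(\xi,O)$ as $z=tv+w$. Then
\[
\mathcal T_k(v,O)\ge\mathcal T(\xi,O)+e^{-H(Oz)}\sum_{j\le k}(\xi_1-\xi_j)z_j^2 .
\]
Comparing the last two displays and using regularity, we get
\[
\sum_{k/2<j\le k}z_j^2\le Cn^{-7\eps/8}k^{-1/6}\log^2n .
\]
Summing over the powers of two $k\le n$, and $k=n$, gives $1-z_1^2\le n^{-\eps/2}$. This holds wop, uniformly over regular $\xi$.

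\medskip\noindent\emph{Step 3: Conclusion.} Apply Step 2 to both $\xi$ and $\gamma$, with the same $O$, and use each maximizer as a test vector for the other problem. Whp,
\[
\mathcal T(\xi,O)-\mathcal T(\gamma,O)=\xi_1-\gamma_1+O\big((L+n^{-\eps/2})\|\xi-\gamma\|_\infty\big)=\xi_1-\gamma_1+o(n^{-1/6}).
\]
By \eqref{eq:haar}, whp $\mathcal T(\gamma,O)$ is within $L\log n=o(n^{-1/6})$ of its mean. Since $\xi_1=M_2(A)$ whp, the first assertion holds with $t_n=\E\mathcal T(\gamma,O)-\gamma_1$. The second follows from \cite{TW}.\qed

\end{document}
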